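\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CCC}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\HOH}{{\mathsf{HH}}}
\newcommand{\AJ}{{\mathrm{AJ}}}
\newcommand{\vol}{{\mathrm{vol}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
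\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Tr}{Tr}

\title[Lines on hypersurfaces and Calabi--Yau volume forms]
{Lines on hypersurfaces and Calabi--Yau\\ volume forms: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov, Manivel and Markushevich showed that the Fano scheme of lines on a
general hypersurface of degree $n$ in $\PP^{2n-1}$ has a holomorphic
$(2n-4)$-form, unique up to a scalar, which comes from a noncommutative
Calabi--Yau variety. For a Pfaffian hypersurface they showed that the Fano scheme
is birational to a family of finite subschemes of the dual Calabi--Yau
manifold $X$. We give short proofs of these results, based on an exact sequence
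on a line and an induction on pencils of skew-forms. We also prove their conjecture
that, in the Pfaffian case, the form is induced by the volume form of $X$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $Y\subset\PP^{2n-1}$ be a hypersurface of degree $n\ge3$, let $F(Y)$ be its
Fano scheme of lines, and let $\Gamma$ be the universal line, with projections
$\pi:\Gamma\to F(Y)$ and $q:\Gamma\to Y$. When $Y$ and $F(Y)$ are smooth, their
cohomology groups are related by the Abel--Jacobi map
$$
\AJ=\pi_*q^*:H^{2n-2}(Y,\CC)\longrightarrow H^{2n-4}(F(Y),\CC).
$$
For $n=3$, Beauville and Donagi \cite{BD} obtained a symplectic form on $F(Y)$ from
this map. For a Pfaffian cubic they identified $F(Y)$ with the Hilbert square of a
K3 surface. Kuznetsov, Manivel and Markushevich \cite{KMM} extended this
correspondence to all $n$.

Our purpose is to give a simpler proof of their main result, which consists of
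statements 1--3 below. Statement 4 is Conjecture 4.7 of \cite{KMM}, of which we
know no earlier proof. Put $p=2n-4$.

{\em Suppose first that $Y$ is general.}

1. The smooth $(3n-5)$-fold $F(Y)$ carries a nonzero closed holomorphic $p$-form
$\alpha$, and $H^{p,0}(F(Y))=\AJ(H^{2n-3,1}(Y))=\CC\alpha$ (Theorem \ref{general}).

2. The same form is induced, through Hochschild homology, by the volume form of the
Calabi--Yau category $\CCC_n\subset\D^b(Y)$ (Proposition \ref{hoch}). It is also the
form defined by the linkage class (Proposition \ref{link}). Its expression in
coordinates, found in \cite{KMM} for $n=4$, is given for all $n$ in Example
\ref{explicit}.

{\em Suppose next that $Y$ is a generic Pfaffian hypersurface}, and let $X$ be the
orthogonal linear section of $\Gr(2,2n)$, a Calabi--Yau manifold of dimension $p$.

3. The scheme $F(Y)$ is a normal variety. It is birational to a degeneracy locus
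$G(Y)\subset\Gr(n+1,2n)$, and to the main component of a locus
$H(X)\subset\Hilb_d(X)$ defined by two rank conditions, where $d$ is the Catalan
number $C_{n-1}$ (Theorem \ref{birational}). The statement of
\cite[Theorem 4.6]{KMM} omits the word ``component'', but its proof concerns the
same component, and the word is necessary (Remark \ref{components}).

4. This birational map identifies $\alpha$, up to sign, with the $p$-form induced
by the volume form of $X$ (Theorem \ref{compatible}).

Let us say what is simplified and what is borrowed. In \cite{KMM}, statement 1 is
deduced from Shimada's theorem \cite{Sh} on the vanishing cohomology of $F(Y)$. We do
not use that theorem. We define $\alpha$ by a connecting homomorphism on each line.
It is nonzero because $H^1(\PP^1,\CO(n-3))=0$, and it is unique because only one term
of a Koszul complex can contribute to $H^p(\CO_{F(Y)})$. For $n=3$ this description
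of the form is due to de Jong and Starr \cite{dJS}, and for $n=4$ an equivalent one
occurs in the proof of \cite[Theorem 6.2]{KMM}. The Koszul method is that of
\cite{DM} and \cite[Appendix B]{KMM}, and the argument for $\AJ\ne0$ goes back to
\cite{BD}. For statement 2 we use the same general theorems as \cite{KMM} and only
shorten the deduction.

The birational map in statement 3 is that of \cite{KMM}. It starts from the fact that
a pencil of degenerate skew-forms on $\CC^{2n}$ has a common isotropic subspace of
dimension $n+1$. In \cite[Appendix A]{KMM} this is obtained from plethysm, the
Littlewood--Richardson rule and Bott's theorem. Beauville had proved it earlier by
linear algebra \cite[Proposition 5]{Be}. We observe that the induction he uses for
the weaker \cite[Lemma 4]{Be} already gives the sharp result, in every rank, if one
keeps track of ranks. After this step, \cite{KMM} uses another Bott computation,
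two correspondences and three universal families. We use one incidence variety and
write down the inverse map. No representation theory remains in the proof of
statement~3.

The paper is organized as follows. Section \ref{form} constructs the form, and
Section \ref{aj} proves statements 1 and 2. Section \ref{pfaff} proves statement 3;
it needs only Lemma \ref{connected} and the two lemmas of Appendix \ref{pencils}.
Section \ref{comparison} proves statement 4 and is not used elsewhere. We do not
revisit the complementary results of \cite{KMM} on integral cohomology, on moduli of
sheaves and complexes, or on the Hodge numbers and the orbit of $\alpha$ for $n=4$.

We work over $\CC$; the proof of statement 3 is valid over any algebraically closed
field of characteristic $0$. Varieties are reduced and irreducible.

\section{An exterior form via the normal bundle}\label{form}

Let $V$ be a vector space of dimension $2n$ with a fixed volume form, and let
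$Y\subset\PP(V)$ be defined by a form $f$ of degree $n$. Denote by $T$ the tautological
bundle on $\Gr(2,V)$. Then $F(Y)$ is the zero scheme of the section $f$ of the
globally generated bundle $S^nT^*$, of rank $n+1$. So all its components have
dimension at least $3n-5$, and for general $f$ it is smooth of this dimension.

\begin{lemma}\label{connected}
For every $Y$, the map $q:\Gamma\to Y$ is surjective and $F(Y)$ is connected.
\end{lemma}

\begin{proof}
The lines of $Y$ through a given point are defined by $n$ equations in $\PP^{2n-2}$.
As $n<2n-2$, they form a nonempty connected set (see e.g.\ \cite{FH}). Thus $q$ is a
proper surjection with connected fibers onto a connected base. Hence $\Gamma$ is
connected, and so is $F(Y)$.
\end{proof}

Let $F_0(Y)\subset F(Y)$ be the open subscheme of lines contained in the smooth
locus of $Y$. For such a line $\ell=\PP(L)$, put $\CE=(V/L)\otimes\CO_\ell(1)$ and
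$\CN=\CN_{\ell/Y}$. We have $T_\ell F(Y)=H^0(\CN)$ and an exact sequence
\begin{equation}\label{normal}
0\to\CN\to\CE\xrightarrow{\ df\ }\CO_\ell(n)\to0 .
\end{equation}
Since $\CE$ has rank $p+2$, contraction with $df$ gives an exact sequence
\begin{equation}\label{koszul}
0\to(\Lambda^{p+2}\CE)(-2n)\to(\Lambda^{p+1}\CE)(-n)\to\Lambda^p\CN\to0 .
\end{equation}
Its first term is $\omega_\ell$, by adjunction in $\PP(V)$.

\begin{definition}\label{alpha}
Let $\delta:H^0(\Lambda^p\CN)\to H^1(\omega_\ell)=\CC$ be the connecting homomorphism
of \eqref{koszul}. For $\xi_1,\dots,\xi_p\in T_\ell F(Y)$, set
$$
\alpha(\xi_1,\dots,\xi_p)=\delta(\xi_1\wedge\dots\wedge\xi_p).
$$
\end{definition}

\begin{proposition}\label{nonzero}
If $F(Y)$ is irreducible and $F_0(Y)$ is smooth and nonempty, then $\alpha$ is a
nonzero regular $p$-form on $F_0(Y)$.
\end{proposition}

\begin{proof}
The sequence \eqref{koszul} exists on the universal line over $F_0(Y)$, with the
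relative canonical bundle $\omega_\pi$ as its first term. As $R^1\pi_*\omega_\pi=\CO$,
the form is regular.

The middle term of \eqref{koszul} is a sum of copies of $\CO_\ell(n-3)$, so $\delta$ is
surjective. Since $q$ is dominant, it is generically submersive. For general $\ell$
this means that $\CN$ is a sum of line bundles of nonnegative degrees. Then
$\Lambda^pH^0(\CN)\to H^0(\Lambda^p\CN)$ is surjective too, and $\alpha\ne0$ at $\ell$.
\end{proof}

\begin{example}\label{explicit}
Suppose that $df:V/L\to S^{n-1}L^*$ is surjective, as it is for a general pair
$(\ell,Y)$. Choose coordinates $s,t$ on $L$ and a basis
$v_0,\dots,v_{n-1},e_1,\dots,e_{n-2}$ of $V/L$ with $df(v_j)=s^{n-1-j}t^j$ and
$df(e_k)=0$. Put $\eta_j=sv_j-tv_{j-1}$. The sections of $\CN$ are
$$
\sum_{k=1}^{n-2}(a_ks+b_kt)e_k+\sum_{j=1}^{n-1}c_j\eta_j ,
$$
so $a_k,b_k,c_j$ are linear coordinates on $T_\ell F(Y)$. Up to sign, $\delta$ is the
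wedge product with the class of \eqref{normal}, which is represented by the cocycle
$$
\frac{v_{n-1}}{t^{n-1}}-\frac{v_0}{s^{n-1}}=\sum_{j=1}^{n-1}\frac{\eta_j}{s^{n-j}t^j}.
$$
Write $\bigwedge_{k}(a_ks+b_kt)=\sum_{j=1}^{n-1}\theta_j\,s^{n-1-j}t^{j-1}$. Taking the
coefficient of $1/st$ in the wedge product, we get, up to a nonzero factor,
$$
\alpha=\sum_{j=1}^{n-1}(-1)^{j-1}\,\theta_j\wedge c_1\wedge\dots\wedge\widehat{c_j}
\wedge\dots\wedge c_{n-1}.
$$
For $n=4$ this is the formula of \cite[Theorem 6.2]{KMM}.
\end{example}

\section{Abel--Jacobi map and the Calabi--Yau category}\label{aj}

Let $Y$ be general, so that $F=F(Y)$ is a smooth projective variety. By Griffiths'
residue theorem \cite{G}, $H^{2n-3,1}(Y)$ is the degree $0$ part of the Jacobian ring
of $f$, so it is spanned by one class $\omega$. Let $h$ be the hyperplane class. By the
Lefschetz theorem, the powers of $h$ span the cohomology of $Y$ outside the middle
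degree. In particular $h\omega=0$, by comparison of Hodge types.

\begin{theorem}\label{general}
The form $\alpha$ is nonzero and closed, and
$$
H^{p,0}(F)=\AJ(H^{2n-3,1}(Y))=\CC\alpha .
$$
\end{theorem}

\begin{proof}
By Proposition \ref{nonzero}, $\alpha$ is a nonzero holomorphic form. It is closed
because $F$ is projective.

The Koszul resolution of $\CO_F$ on $\Gr(2,V)$ gives
$$
h^{p,0}(F)=h^p(\CO_F)\le\sum_{t=0}^{n+1}h^{p+t}\big(\Gr(2,V),\Lambda^tS^nT\big).
$$
Each $\Lambda^tS^nT$ is a sum of bundles $\Sigma^{a,b}T=S^{a-b}T\otimes(\det T)^b$
with $a\ge b\ge0$. By Bott's theorem \cite{Bo}, such a bundle has cohomology only in
degree $0$, $2n-2$ or $4n-4$. Moreover, $H^{2n-2}$ vanishes if $b>1$, and has
dimension $1$ if $(a,b)=(2n-1,1)$. Since $0<p+t<4n-4$, only $t=2$ contributes. The
Clebsch--Gordan formula
$$
\Lambda^2S^nT=\Sigma^{2n-1,1}T\oplus\Sigma^{2n-3,3}T\oplus\cdots
$$
now shows that $h^{p,0}(F)\le1$.

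It remains to see that the class $\AJ(\omega)\in H^{p,0}(F)$ is nonzero. On the
$\PP^1$-bundle $\Gamma$, write $q^*\omega=\pi^*x\cdot q^*h+\pi^*y$, so that
$x=\AJ(\omega)$. If $x=0$, then $y=\pi_*q^*(h\omega)=0$, and $q^*\omega=0$. But
pullback by a surjection of smooth projective varieties is injective.
\end{proof}

We turn to the categorical description of $\alpha$, for which we recall three facts.
\begin{enumerate}
\item There is a semiorthogonal decomposition
$\D^b(Y)=\langle\CCC_n,\CO_Y,\dots,\CO_Y(n-1)\rangle$, and the Serre functor of
$\CCC_n$ is the shift $[p]$ \cite{Ku1}.
\item Hochschild homology is additive with respect to semiorthogonal decompositions
\cite{Ku3}.
\item For $M$ smooth and projective, the Hochschild--Kostant--Rosenberg isomorphism,
twisted by $\td_M^{1/2}$, identifies $\HOH_i(M)$ with $\bigoplus_{b-a=i}H^{a,b}(M)$.
The map $\phi_\CG:\HOH(Y)\to\HOH(F)$ induced by a kernel $\CG\in\D^b(F\times Y)$ then
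becomes the correspondence with class $\ch(\CG)\td_{F\times Y}^{1/2}$ \cite{MS}.
\end{enumerate}
An exceptional object contributes only to $\HOH_0$. Hence
$\HOH_{-p}(\CCC_n)=\HOH_{-p}(Y)=\CC\omega$. In the terminology of \cite{KMM}, this
says that $\omega$ is the {\em volume form} of $\CCC_n$.

\begin{proposition}\label{hoch}
Let $\CG$ be the family of sheaves $\CO_\ell(k)$, $\ell\in F$, or the family of their
projections to $\CCC_n$. Then the $(p,0)$-component of $\phi_\CG(\omega)$ is
$\AJ(\omega)$, a nonzero multiple of $\alpha$.
\end{proposition}

For $k=n-2$, the second family is, up to a shift, the one used in
\cite[Section 2]{KMM}.

\begin{proof}
For the first family, $\ch(\CG)\td^{1/2}_{F\times Y}$ is $[\Gamma]$ plus terms of higher
degree, which gives the claim. The second family is obtained from the first by taking
successive cones of maps from objects $E_i\boxtimes\CO_Y(i)$. These kernels kill
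$\omega$, because $\ch(\CO_Y(i))\td_Y^{1/2}$ is a polynomial in $h$ and
$\int_Yh^j\omega=0$ for all $j\ge 0$.
\end{proof}

The last comparison holds for any $Y$ and any $\ell\in F_0(Y)$. Let $i$ be the embedding
of $Y$ in $\PP(V)$. The linkage class $\epsilon\in\Ext^2_Y(\CO_\ell,\CO_\ell(-n))$ is
the extension class between the two cohomology sheaves of $Li^*i_*\CO_\ell$. By
\cite[Theorem 3.2]{KM}, it is the composition of the Atiyah class of $\CO_\ell$ with the
class of the conormal sequence of $Y$. By the same theorem, the image of the Atiyah
class in $\Hom(\CN^*,\Omega^1_Y|_\ell)$ is the natural inclusion.

\begin{proposition}\label{link}
For $\xi_1,\dots,\xi_p\in\Ext^1_Y(\CO_\ell,\CO_\ell)=H^0(\CN)$, we have
$$
\Tr(\epsilon\circ\xi_1\circ\dots\circ\xi_p)=\pm\alpha(\xi_1,\dots,\xi_p).
$$
\end{proposition}

\begin{proof}
The sheaves $\mathcal Ext^j_Y(\CO_\ell,\CO_\ell)$ form the exterior algebra of $\CN$,
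and the local-to-global spectral sequence is multiplicative. By the facts just
recalled, $\epsilon$ is represented in this spectral sequence by the class
$e\in H^1(\CN(-n))$ of \eqref{normal}. So the product in
$\Ext_Y^{p+2}(\CO_\ell,\CO_\ell(-n))=H^1(\omega_\ell)$ is
$\pm e\wedge\xi_1\wedge\dots\wedge\xi_p=\pm\delta(\xi_1\wedge\dots\wedge\xi_p)$, and the
trace on this group is that of Serre duality.
\end{proof}

\section{Fano scheme of a Pfaffian hypersurface}\label{pfaff}

Let $\dim W=2n$, and let $V\subset\Lambda^2W^*$ be a generic subspace of dimension $2n$.
Let $Y\subset\PP(V)$ be defined by the Pfaffian, and put $X=\Gr(2,W)\cap\PP(V^\perp)$.
By Bertini's theorem, $X$ is smooth of dimension $p$, and the smooth points of $Y$ are
the forms of rank $2n-2$. Put
$$
d=\deg\Gr(2,n+1)=C_{n-1},\qquad c=\tbinom{n+1}2-(2n-2)\ge2,
$$
and let $\CS$ be the tautological bundle on $\Gr(2,W)$. Following \cite{KM M}, we
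consider the reduced loci
\begin{align*}
G(Y)&=\{U\in\Gr(n+1,W)\mid\rank(V\to\Lambda^2U^*)\le2n-2\},\\
H(X)&=\left\{Z\in\Hilb_d(X)\ \left|\
\begin{array}{l}
\rank(W^*\to H^0(\CS^*|_Z))\le n+1,\\
\rank(\Lambda^2W^*\to H^0(\Lambda^2\CS^*|_Z))\le c
\end{array}\right.\right\}.
\end{align*}
To compare them with $F(Y)$, we let $V$ vary in the incidence variety
$$
I=\{(U,L,V)\mid U\in\Gr(n+1,W),\ L\in\Gr(2,V),\ L|_U=0\}.
$$

\begin{lemma}\label{incidence}
$I$ is irreducible of dimension $\dim\Gr(2n,\Lambda^2W^*)+3n-5$. Condition
{\rm(a)} below holds outside a closed subset of codimension at least $2$, and
{\rm(b)}, {\rm(c)} hold on a dense open subset.
\begin{itemize}
\item[(a)] All nonzero forms in $L$ have rank $2n-2$.
\item[(b)] $L$ is the whole kernel of $V\to\Lambda^2U^*$, so that
$\Pi=\Lambda^2U\cap V^\perp$ has dimension $c$.
\item[(c)] $\PP(\Pi)\cap\Gr(2,U)$ consists of $d$ reduced points. They span
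$\PP(\Pi)$, and the corresponding planes span $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Choosing $U$, then $L$, then $V$ presents $I$ as a tower of Grassmann bundles. Its
dimension exceeds that of $\Gr(2n,\Lambda^2W^*)$ by
$$
\dim\Gr(n+1,2n)+\dim\Gr(2,2n)-2\tbinom{n+1}2=3n-5 .
$$

Fix $U$. A form vanishing on $U$ induces a linear map $U\to(W/U)^*$, and every linear
map arises in this way. The nonsurjective maps have codimension $3$, so the pencils
meeting them have codimension at least $2$. By Lemma \ref{kernels}, the other pencils
satisfy (a).

Fix $U$ and $L$. A general $V/L$ maps isomorphically onto a general
$(2n-2)$-dimensional subspace of $\Lambda^2U^*$. So (b) holds, and $\PP(\Pi)$ is a
general linear space of codimension $2n-2=\dim\Gr(2,U)$. It therefore meets $\Gr(2,U)$
in $d$ reduced points, which span it \cite[Proposition 18.10]{Ha}. If the
corresponding planes lay in a hyperplane $U'\subset U$, we would have
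$\Pi\subset\Lambda^2U'$. This imposes $nc>n$ conditions on $\Pi$, while $U'$ depends on
$n$ parameters, so it does not happen for general $\Pi$.
\end{proof}

Let $I_V$ be the fiber of $I$ over our generic $V$. It maps onto $G(Y)$ by definition,
and onto $F(Y)$ by Lemma \ref{isotropic}. In particular it is nonempty. So it has pure
dimension $3n-5$, condition (a) fails on it in dimension at most $3n-7$, and (a)--(c)
hold on a dense open subset $I^\circ\subset I_V$. By Lemma \ref{kernels}, the only point
of $I_V$ over a line $\ell\in F_0(Y)$ is given by
$$
U_\ell=\sum_{A\in\ell}\Ker A .
$$
As this span has constant dimension, it depends regularly on $\ell$.

\begin{lemma}\label{irreducible}
$F_0(Y)$ is smooth, $F(Y)$ is a normal variety of dimension $3n-5$, and $I_V$ is
irreducible.
\end{lemma}

\begin{proof}
The forms of rank $2n-2$ make up one $\GL(W)$-orbit in $\PP(\Lambda^2W^*)$. The lines
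in this orbit have globally generated normal bundles, so they form a smooth subscheme
of $\Gr(2,\Lambda^2W^*)$. Its intersection with $\Gr(2,V)$ is $F_0(Y)$, which is
therefore smooth by Kleiman's theorem on general translates \cite{K}.

Being the image of $I_V$, the scheme $F(Y)$ has the expected dimension $3n-5$, so it
is a local complete intersection. The complement of $F_0(Y)$ has codimension at least
$2$. Hence $F(Y)$ is normal by Serre's criterion, and irreducible by Lemma
\ref{connected}. Finally, $I_V$ has a dense open subset isomorphic to $F_0(Y)$.
\end{proof}

\begin{theorem}\label{birational}
The assignments
$$
\ell\ \longmapsto\ U_\ell\ \longmapsto\ Z_\ell=X\cap\Gr(2,U_\ell)
$$
define birational maps from $F(Y)$ to $G(Y)$, and from $G(Y)$ to an irreducible
component $H_1(X)$ of $H(X)$.
\end{theorem}

\begin{proof}
On $I^\circ$, the pencil $L$ determines $U$ by (a), and $U$ determines $L$ by (b). So
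$I^\circ$ projects isomorphically onto dense open subsets $F^\circ\subset F(Y)$ and
$G^\circ\subset G(Y)$.

Let $H'\subset H(X)$ be the open subset where the two ranks are exactly $n+1$ and $c$.
For $Z\in H'$, let $U_Z\subset W$ be the annihilator of the kernel of
$W^*\to H^0(\CS^*|_Z)$. Then $\dim U_Z=n+1$ and $Z\subset X\cap\Gr(2,U_Z)$. The kernel of
$\Lambda^2U_Z^*\to H^0(\Lambda^2\CS^*|_Z)$ has dimension $2n-2$ and contains the image
of $V$. Thus $Z\mapsto U_Z$ is a morphism $H'\to G(Y)$. Let $H^\circ$ be the preimage of
$G^\circ$.

By (c), the rule $U\mapsto X\cap\Gr(2,U)$ defines a section $G^\circ\to H^\circ$ of this
morphism. For $Z\in H^\circ$ the inclusion $Z\subset X\cap\Gr(2,U_Z)$ is an equality,
since both schemes have length $d$. Hence $H^\circ\cong G^\circ$. As $H^\circ$ is
irreducible and open in $H(X)$, its closure $H_1(X)$ is an irreducible component.
\end{proof}

\begin{remark}\label{components}
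The component $H_1(X)$ is the one introduced in \cite[Lemma 4.5]{KMM}. For $n=3$ it
equals $H(X)=\Hilb_2(X)$. For $n\ge5$, however, $H(X)$ is reducible. Indeed, square
matrices of corank at least $3$ have codimension $9\le2n-1$. So for some nonzero
$v\in W$ the map $V\to W^*$, $A\mapsto A(v,\cdot)$, has corank at least $3$. Its image
annihilates a $3$-dimensional subspace $R\ni v$, and the planes $P$ with
$v\in P\subset R$ form a line in $X$. Any $d$ points of this line satisfy both rank
conditions. Therefore $\dim H(X)\ge d>3n-5$.
\end{remark}

\section{Comparison with the volume form}\label{comparison}

We keep the notation of Section \ref{pfaff} and fix volume forms on $V$ and $W$. They
normalize the Pfaffian $f$, and hence the form $\alpha$ on $F_0(Y)$, which is nonzero by
Proposition \ref{nonzero}. By adjunction they also give a volume form $\vol$ on $X$. A
tangent vector $\zeta$ to $\Hilb_d(X)$ at a reduced subscheme $Z$ is a collection of
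vectors $\zeta(P)\in T_PX$, $P\in Z$. The $p$-form induced by $\vol$ is
$$
\beta(\zeta_1,\dots,\zeta_p)=\sum_{P\in Z}\vol\big(\zeta_1(P),\dots,\zeta_p(P)\big).
$$
We will obtain $\alpha$ and $\beta$ by localizing one cohomology class in two ways. The
comparison takes place in the universal hyperplane section of the Grassmannian, as do
the comparisons of derived categories in \cite{Ku2,ST}. Signs written $\pm$ depend
only on ranks and dimensions.

We first extend Definition \ref{alpha}. Let $M$ be smooth and projective of pure
dimension $r$. Let $w:\CE\to\CL$ be a surjection from a bundle of rank $p+r+1$ to a line
bundle, with kernel $\CN$. The Koszul complex $K_j=\Lambda^j\CE\otimes\CL^{p-j}$ is
exact, and its quotient $K_{>p}$ is a resolution of $\Lambda^p\CN$. Suppose that the
top term $K_{p+r+1}=\det\CE\otimes\CL^{-r-1}$ is identified with $\omega_M$. The
resolution then defines a map
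$$
\delta_M:H^0(\Lambda^p\CN)\to H^r(\omega_M)\xrightarrow{\ \Tr\ }\CC .
$$

\begin{lemma}\label{localization}
Suppose that $\CE=\CE'\oplus\CE''$ and $w=(w',w'')$, where $\CE'$ has rank $r-1$ and
$w'$ vanishes transversally along a curve $D$. Define $\delta_D$ by the surjection
$w''|_D$ and the adjunction isomorphism
$$
(\det\CE''\otimes\CL^{-2})|_D=\big(\omega_M\otimes\det(\CE'^*\otimes\CL)\big)|_D
\cong\omega_D .
$$
Then $\delta_M(\tau)=\pm\delta_D(\tau'')$ for all $\tau\in H^0(\Lambda^p\CN)$, where
$\tau''$ is the component of $\tau|_D$ in $\Lambda^p\CE''|_D$.
\end{lemma}

\begin{proof}
We have $K=K'\otimes K''$, with $K'_i=\Lambda^i\CE'\otimes\CL^{-i}$ and
$K''_j=\Lambda^j\CE''\otimes\CL^{p-j}$. The complex $K'$ resolves $\CO_D$, so
$K'\otimes K''_{>p}$ resolves $\Lambda^p\Ker(w''|_D)$. The projection
$K_{>p}\to K'\otimes K''_{>p}$ is a morphism of resolutions. It lifts
$\tau\mapsto\tau''$ and is the identity on the top term $\omega_M$. So we may compute
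$\delta_M(\tau)$ from $\tau''$ using the second resolution. The resulting map is the
composition
$$
H^0\big(\Lambda^p\Ker(w''|_D)\big)\to H^1(\omega_D)\to H^r(\omega_M),
$$
whose arrows are defined by $K''_{>p}|_D$ and by the Koszul resolution
$K'\otimes K''_{p+2}$ of $\omega_D$. Up to sign, the second arrow is the Gysin map
\cite[III.7]{RD}, which commutes with traces.
\end{proof}

\begin{theorem}\label{compatible}
The pullback of $\beta$ under the map $\ell\mapsto Z_\ell$ is $\pm\alpha$.
\end{theorem}

\begin{proof}
Let $\ell=\PP(L)\in F^\circ$, $U=U_\ell$ and $Z=Z_\ell$. On $\Gr(2,W)\times\PP(V)$ the
bundle $\CL=\CO(1,1)$ has the section $(P,A)\mapsto A|_P$. This section vanishes on
$$
M=\Gr(2,U)\times\ell,\qquad r=\dim M=2n-1 .
$$
The normal bundle of $M$ is $\CE=\CE_1\oplus\CE_2$, where $\CE_1=\CS^*\otimes(W/U)$ and
$\CE_2=(V/L)\otimes\CO_\ell(1)$ both have rank $r-1=p+2$. The canonical bundle of the
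ambient product is $\CL^{-2n}$, so adjunction gives
$\det\CE\otimes\CL^{-r-1}=\omega_M$. The normal derivative $w=(w_1,w_2):\CE\to\CL$ of
our section is given at $(P,A)$ by
$$
w_1(\varphi)(x,y)=A(\varphi x,y)+A(x,\varphi y),\qquad w_2(B)=B|_P .
$$

By (c), $w_2$ vanishes transversally along $Z\times\ell$. The zero locus of $w_1$ is the
curve $C=\{(\Ker A,A)\mid A\in\ell\}\cong\ell$. At a point $(P,A)$ of $C$, the derivative
of $w_1$ along $\Gr(2,U)$ is the pairing
\begin{equation}\label{hessian}
\begin{gathered}
\Hom(P,U/P)\times\Hom(P,W/U)\to\Lambda^2P^*,\\
\langle\psi,\varphi\rangle(x,y)=A(\varphi x,\psi y)+A(\psi x,\varphi y).
\end{gathered}
\end{equation}
It is perfect, because $A$ pairs $U/P$ and $W/U$ perfectly. So $w_1$ vanishes
transversally as well. The differential of $f$ at $A$ is a nonzero multiple of
$B\mapsto B|_{\Ker A}$. Since $Y$ is smooth along $\ell$, it follows that $w_2$ has no
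zero on $C$, and $w$ is surjective.

A vector $\xi_i\in T_\ell F(Y)$ moves $U_\ell$ with some velocity
$\varphi_i\in\Hom(U,W/U)$, and each $P\in Z$ with some velocity $\zeta_i(P)\in T_PX$.
Differentiating the identity $L|_U=0$ shows that $\tau_i=(\varphi_i,\xi_i)$ is a section
of $\Ker w$. We compute $\delta_M(\tau)$, where $\tau=\tau_1\wedge\dots\wedge\tau_p$, in
two ways.

{\em Localization on $C$.} Apply Lemma \ref{localization} with $\CE'=\CE_1$. Then
$\tau''=\xi_1\wedge\dots\wedge\xi_p$, and a unique isomorphism
$\CL|_C\cong\CO_\ell(n)$ takes $w_2$ to $df$. So $\delta_C$ is the connecting map of
\eqref{koszul}, and we need only compare the two identifications of the first term
with $\omega_\ell$.

Given a nonzero $A\in L$, choose a basis
$e_1,e_2,u_1,\dots,u_{n-1},v_1,\dots,v_{n-1}$ of $W$ of volume $1$, such that the $e_i$
and $u_j$ span $U$ and $A=\sum u_j^*\wedge v_j^*$. Then $df_A(B)=\pm B(e_1,e_2)$, so the
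generator $(e_1\wedge e_2)\otimes A$ of $\CL^{-1}$ corresponds to $\pm A^n$. The ratio of
the two identifications at $A$ is therefore, up to sign, the determinant of
\eqref{hessian} in the bases $e_i^*\otimes u_j$ and $e_i^*\otimes v_j$. The matrix is a
fixed signed permutation matrix. Hence
$$
\delta_M(\tau)=\pm\alpha(\xi_1,\dots,\xi_p).
$$

{\em Localization on $Z\times\ell$.} Now take $\CE'=\CE_2$. Fix $P\in Z$ and a generator
of $\Lambda^2P$. Differentiating the equations of $X$ at $P$ gives a diagram with exact
rows
$$
\xymatrix@C=16pt{
0\ar[r]&\Hom(P,U/P)\ar[r]\ar[d]&\Hom(P,W/P)\ar[r]\ar[d]&\Hom(P,W/U)\ar[r]\ar[d]&0\\
0\ar[r]&(V/L)^*\ar[r]&V^*\ar[r]&L^*\ar[r]&0.
}
$$
The left vertical arrow is an isomorphism by (c), and the middle one is surjective with
kernel $T_PX$. We obtain an exact sequence
\begin{equation}\label{tangent}
0\to T_PX\to\Hom(P,W/U)\to L^*\to0 .
\end{equation}
It takes $\zeta_i(P)$ to $\varphi_i|_P$, because the moving plane $P$ stays in the moving
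space $U$.

On $\{P\}\times\ell$, the map $w_1$ is the surjection of \eqref{tangent} followed by the
evaluation $L^*\otimes\CO_\ell\to\CO_\ell(1)$. The section $\tau''$ is the constant
$\zeta_1(P)\wedge\dots\wedge\zeta_p(P)\in\det T_PX$. The pullback of the sequence
defining $\delta_{\{P\}\times\ell}$ to $\det T_PX\otimes\CO_\ell$ is thus $\det T_PX$
tensored with the Euler sequence
$$
0\to\omega_\ell\to L^*\otimes\CO_\ell(-1)\to\CO_\ell\to0,
$$
whose class has trace $\pm1$. The adjunction isomorphism
$\det T_PX\otimes\omega_\ell\cong\omega_\ell$ trivializes $\det T_PX$ by means of the two
rows of the diagram, its left arrow and \eqref{tangent}. The form $\vol$ trivializes it
by means of the middle column. These trivializations agree up to sign, since the
determinant of a block triangular matrix is the product of those of its diagonal
blocks. Summing over $P\in Z$, we get
$$
\delta_M(\tau)=\pm\beta(\zeta_1,\dots,\zeta_p),
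$$
and the theorem follows.
\end{proof}

\setcounter{section}{0}\renewcommand{\thesection}{\Alph{section}}
\section{Appendix. Pencils of skew-forms}\label{pencils}

In Section \ref{pfaff} the first lemma is used with $\dim W=2n$ and $r=n-1$, in which
case it is \cite[Proposition 5]{Be}.

\begin{lemma}\label{isotropic}
Let $A,B$ be skew-forms on a finite-dimensional space $W$, all of whose linear
combinations have rank at most $2r$. Then some subspace of codimension at most $r$ is
isotropic for both.
\end{lemma}

\begin{proof}
We use induction on $\dim W$, the case $W=0$ being trivial. Some nontrivial combination
of $A$ and $B$ is degenerate, so we may assume that $A(v,\cdot)=0$ for some $v\ne0$. If
also $B(v,\cdot)=0$, apply the induction hypothesis to $W/\CC v$.

Otherwise let $W'$ be the hyperplane $\Ker B(v,\cdot)$. It is the orthogonal of $v$ for
every form $B+tA$. Splitting off a hyperbolic plane containing $v$, we see that the rank
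of $B+tA$ drops by exactly $2$ on passing from $W$ to $W'/\CC v$. By semicontinuity, all
combinations of $A$ and $B$ have rank at most $2r-2$ on $W'/\CC v$. By induction they
have a common isotropic subspace of codimension at most $r-1$ there. Its preimage in
$W'$ is the required subspace.
\end{proof}

The second lemma is also known; compare \cite[Proposition A.4]{PY} and
\cite[Appendix A]{KMM}.

\begin{lemma}\label{kernels}
Let $\dim W=2n$, and let $U\subset W$ have dimension $n+1$. A skew-form $A$ vanishing on
$U$ has rank at most $2n-2$, with equality if and only if the induced map
$\bar A:U\to(W/U)^*$ is surjective. If $\ell$ is a line of such forms, all of rank
$2n-2$, then $U=\sum_{A\in\ell}\Ker A$.
\end{lemma}

\begin{proof}
The space $\Ker\bar A=U\cap\Ker A$ has dimension at least $2$, with equality exactly when
$\bar A$ is surjective. If $\bar A$ is surjective, every vector orthogonal to $U$ lies in
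$U$, so $\Ker A=\Ker\bar A$. This proves the first assertion.

On $\ell$ the kernels form a bundle $\CK$, and the transposes of the maps $\bar A$ give
an exact sequence
$$
0\to(W/U)\otimes\CO_\ell(-1)\to U^*\otimes\CO_\ell\to\CK^*\to0 .
$$
Hence $U^*\to H^0(\CK^*)$ is injective. In other words, no nonzero linear form on $U$
vanishes on all the kernels.
\end{proof}

\end{document}
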